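\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}\newcommand{\T}{\mathbf T}\newcommand{\HH}{\mathbf H}
\newcommand{\Oo}{\mathcal O}\newcommand{\OK}{\mathcal O_K}
\newcommand{\mN}{\mathcal N}\newcommand{\mM}{\mathcal M}\newcommand{\mE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\ov}{\overline}\newcommand{\bt}{\mathbf t}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BC}{BC}\DeclareMathOperator{\pr}{pr}
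\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cont}{cont}\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The exact depth of congruences for Maass lifts]
{The exact depth of congruences between Maass lifts and non-Maass forms on $\mathrm U(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field of arbitrary discriminant $-D$, let $\phi\in S_{k-1}(D,\chi_K)$ be a newform with $k\ge8$, and let $F_\phi$ be its Maass lift to $\mathrm U(2,2)$. Let $\varpi$ lie over a prime $\ell>k$ with $\ell\nmid D$, and suppose that the residual Galois representation of $\phi$ is absolutely irreducible over the Hilbert class field of $K$. We prove that $F_\phi$ is congruent to a cusp form orthogonal to the Maass space modulo the full power of $\varpi$ dividing $L^{\rm int}(\Sym^2\phi,k)$. No ordinarity assumption and no auxiliary $L$-values are needed. For $\ell>2k-3$ we prove that no deeper congruence exists, and we determine the congruence module.
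\end{abstract}
\maketitle

\section{Introduction}

The conjecture of Bloch and Kato \cite{BK} predicts that the primes dividing a normalized critical $L$-value are accounted for by a Selmer group. Since Ribet's paper \cite{Ri76}, the required cohomology classes have often been obtained from congruences between automorphic forms. One would then like to know whether the $L$-value measures these congruences exactly.

Klosin studied such congruences for the symmetric square of a newform $\phi\in S_{k-1}(D,\chi_K)$, first for $K=\Q(i)$ \cite{Kl09} and then for $K$ of prime discriminant $-D$ \cite{Kl11}. Suppose that $\ell>k$ divides neither $D$ nor the class number, that $\phi$ is ordinary at $\ell$, and that $\ov\rho_\phi|_{G_K}$ is absolutely irreducible. The main result of \cite{Kl11}, Theorem 8.10, gives a cusp form on $\mathrm U(2,2)$ which is orthogonal to the Maass space and congruent modulo $\varpi^n$ to the Maass lift $F_\phi$. The exponent $n$ is the valuation of $L^{\rm int}(\Sym^2\phi,k)$ \emph{minus} that of a product of two $L$-values twisted by an auxiliary Hecke character, and $\ell$ is subject to further conditions depending on this character. Whether the character can be chosen so that nothing is subtracted is left open \cite[Remark 8.15]{Kl11}. An auxiliary factor of the same kind occurs in the extension to $\mathrm U(n,n)$ by Brown and Klosin \cite{BrK}. All of these results bound the congruence from below.

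Let $n(\phi)$ be the largest $n$ for which such a congruence exists. In this paper we allow every imaginary quadratic field, and we assume only that $k\ge8$, $\ell\nmid D$, and that $\ov\rho_\phi$ is absolutely irreducible over the Hilbert class field of $K$. For prime $D$ these assumptions are among those of \cite{Kl11}. We prove (Theorem \ref{main}) that
\begin{align*}
n(\phi)&\ge\val_\varpi L^{\rm int}(\Sym^2\phi,k)&&\text{if }\ell>k,\\
n(\phi)&=\val_\varpi L^{\rm int}(\Sym^2\phi,k)&&\text{if }\ell>2k-3.
\end{align*}
In the second range we also compute the congruence module between the Maass space and its complement, and we obtain an integral period relation for $F_\phi$ (Corollary \ref{module}). We do not prove equality for $k<\ell\le 2k-3$.

For the lower bound we follow Klosin and project the product of a theta series and an Eisenstein series to the Maass space. We arrange that the auxiliary factor splits into four Dirichlet twists of elliptic $L$-values. These can be made units simultaneously, thanks to a recent theorem of He and Yan \cite{HY} on cusps with denominator $3^n$.

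For the upper bound we use a totally geodesic cycle of real dimension four. Its class is integral, it is a combination of Maass lifts and their complex conjugates, and cup product with it detects $L^{\rm int}(\Sym^2\phi,k)$. This limits the congruences in Betti cohomology. The main difficulty is that a congruence of Fourier coefficients is a statement about de Rham cohomology. We show that $F_\phi$ and the $\phi$-part of the cycle belong to a single three-dimensional Galois representation with irreducible reduction. That representation has only one stable lattice up to scaling, so Fontaine--Laffaille theory carries the congruence from one cohomology to the other.

Combining non-vanishing modulo $\ell$ with an integral cycle is the strategy of Tilouine and Urban \cite{TU} for quadratic base change, where the use of the cycle goes back to Hida \cite{Hi99}. Our Poincar\'e series is the one of Zagier and Oda \cite{Za,Od}, and its duality with cycles belongs to the theory of Kudla, Millson and Funke \cite{KM,FM}. For $\GL_2$, the comparison of lattices through Fontaine--Laffaille theory is found in \cite{FJ,DFG}.

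Sections \ref{s2} and \ref{s3} collect notation and known results. In section \ref{s4} we compare the elliptic and hermitian Hecke algebras without assuming ordinarity. Sections \ref{s5} and \ref{s6} prepare the lower bound, and section \ref{s7} the upper bound. The main theorem is proved in section \ref{s8}, and section \ref{s9} records a consequence for Selmer groups.

\section{Notation and terminology}\label{s2}

\subsection{Number fields}
Let $K$ be an imaginary quadratic field with discriminant $-D$, ring of integers $\OK$, quadratic character $\chi_K$ and Hilbert class field $H$. The characters of $\mathrm{Gal}(H/\Q)$ are the \emph{genus characters}. There are $2^t$ of them, where $t$ is the number of primes dividing $D$.

Throughout, $k\ge8$ is even and $\ell>k$ is a prime not dividing $D$. Fix embeddings $\ov\Q\subset\ov\Q_\ell\subset\C$. Let $E/\Q_\ell$ be a sufficiently large finite extension, with valuation ring $\Oo$, uniformizer $\varpi$ and residue field $\F$. We write $a\sim b$ if $a/b\in\ov\Z_\ell^\times$. We write $\epsilon$ for the cyclotomic character and put $e(z)=e^{2\pi iz}$. A superscript $N$ on an $L$-function removes the Euler factors at the primes dividing $N$.

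\subsection{Elliptic modular forms}
Let $\mN$ be the basis of newforms $\psi=\sum a_\psi(n)e(nz)$ of $S_{k-1}(D,\chi_K)$, and let $\rho_\psi$ be the Galois representation of $\psi$. For a genus character $\chi$, the newform $\psi_\chi$ attached to $\psi\otimes\chi$ lies in $\mN$. The form $\psi^\rho=\psi_{\chi_K}$ has coefficients $\ov{a_\psi(n)}$. The norm $\langle\psi,\psi\rangle$ is the Petersson integral over $\Gamma_0(D)\backslash\HH$, not divided by any index.

Suppose that $\ov\rho_\psi$ is absolutely irreducible. For $r\in\mathbf P^1(\Q)$ and a polynomial $R$ of degree at most $k-3$ put
\[
\xi^\pm(r,R)=\frac1{\Omega^\pm_\psi}\Big(\int_r^{i\infty}\psi(z)R(z)\,dz\pm\int_{-r}^{i\infty}\psi(z)R(-z)\,dz\Big).
\]
The periods $\Omega_\psi^\pm$ are chosen so that the values of $\xi^\pm$ on integral polynomials generate $\Oo$. They are the canonical periods of \cite{Va}. As in \cite{Kl11} we set
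\[
L_\psi=L^{\rm int}(\Sym^2\psi,k)=\frac{\Gamma(k)L(\Sym^2\psi,k)}{\pi^{k+2}\Omega_\psi^+\Omega_\psi^-},
\]
where the Euler factor at $q\mid D$ is $(1-a_\psi(q)^2q^{-s})^{-1}(1-\ov{a_\psi(q)}{}^2q^{-s})^{-1}$. This number lies in $E^\times$ by \cite{St}.

From now on we fix $\phi\in\mN$ and assume that
\begin{equation}\label{irr}
\ov\rho_\phi|_{G_H}\text{ is absolutely irreducible.}
\end{equation}
Put $\mN_\phi=\{\psi\in\mN:\ov\rho_\psi\cong\ov\rho_\phi\}$. By \eqref{irr}, $\psi_\chi\notin\mN_\phi$ whenever $\psi\in\mN_\phi$ and $\chi\ne1$.

\subsection{Hermitian modular forms}
Let $U=\mathrm U(2,2)$ be the unitary group of $J=\mat0{-I_2}{I_2}0$. Put $\Gamma=U(\Z)$, and let $\HH_2$ be the hermitian upper half-space. For even $\mu$ put
\[
F|_\mu\gamma(Z)=(\det\gamma)^{\mu/2}\det(c_\gamma Z+d_\gamma)^{-\mu}F(\gamma Z).
\]
Let $M\supset S$ be the spaces of holomorphic forms and of cusp forms invariant under $|_k\Gamma$. We write $F=\sum c_F(T)e(\tr TZ)$, where $T$ runs over the lattice $\mathcal S$ dual to the hermitian matrices over $\OK$. The modules $M(\Oo)$ and $S(\Oo)$ of forms with coefficients in $\Oo$ are $\Oo$-structures on $M$ and $S$. The inner product is
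\[
\langle F,G\rangle=\int_{\Gamma\backslash\HH_2}F\ov G\,(\det Y)^{k-4}dX\,dY .
\]
For a free lattice $\Lambda=u\OK^2\subset K^2$ put $c_F(T,\Lambda)=c_F(u^*Tu)$.

We use two standard facts. First, $U(\Q)$ is the product of the Siegel parabolic and $\Gamma$. In particular $F\in M$ is cuspidal if $c_F(T)=0$ for all singular $T$. Second, if a form of level prime to $\ell$ has coefficients in $\Oo$, then so do its translates under $\Gamma$. This is the $q$-expansion principle (cf.\ \cite[Theorem 3.4]{Kl11}).

\section{Maass space}\label{s3}

The \emph{Maass space} $S^{\rm M}\subset S$ consists of the forms satisfying
\[
c_F(T)=\sum_{d\mid\cont(T)}d^{k-1}\alpha(D\det T/d^2)
\]
for some function $\alpha$. Here $\cont(T)$ is the largest $d$ with $T/d\in\mathcal S$. For $\psi\in\mN$ the \emph{Maass lift} $F_\psi$ is given by
\begin{equation}\label{alpha}
\alpha_\psi(n)=a_\psi(n')\prod_{q\mid(n,D)}\big(a_\psi(n_q)+(-n,-D)_q\,\ov{a_\psi(n_q)}\big),
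\end{equation}
where $n_q$ is the $q$-part of $n$, $n'$ is its part prime to $D$, and $(\,,)_q$ is the Hilbert symbol. The $F_\psi$ span $S^{\rm M}$, and $F_{\psi_\chi}=\chi(-1)F_\psi$ (\cite{Kr}, \cite[\S\S15--16]{Ik}). In particular the coefficients of $F_\psi$ are purely imaginary. For $\psi\in\mN_\phi$ the formula of Sugano and Ikeda (\cite[Proposition 17.4]{Ik}, \cite[Theorem 2.1]{Ka}) gives
\begin{equation}\label{norm}
\langle F_\psi,F_\psi\rangle\sim\langle\psi,\psi\rangle\,\Omega_\psi^+\Omega_\psi^-L_\psi .
\end{equation}

Let $\fp$ be a principal prime of $K$ over a split prime $p\ne\ell$. The operator $T_\fp=p^{k/2-2}T_{\fp,1}$ of \cite[Proposition 4.4]{Kl11} acts on $M$ by
\begin{equation}\label{Tp}
c_{T_\fp F}(T)=\sum_{\OK^2/\Lambda\cong\OK/\fp}c_F(T,\Lambda)+p^{k-2}\sum_{\Lambda/\OK^2\cong\OK/\ov\fp}c_F(T,\Lambda).
\end{equation}
These operators commute and preserve $M(\Oo)$, and $T_{\ov\fp}$ is adjoint to $T_\fp$. On $S^{\rm M}$ the operator $T_\fp$ replaces $\alpha(n)$ by $(p+1)(\alpha(pn)+p^{k-2}\alpha(n/p))$ (see the proof of \cite[Proposition 5.14]{Kl11}). Hence
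\begin{equation}\label{eig}
T_\fp F_\psi=(p+1)a_\psi(p)F_\psi,
\end{equation}
and $T_\fp$ commutes with the orthogonal projection $\pr:S\to S^{\rm M}$.

\section{Completed Hecke algebras}\label{s4}

\subsection{The elliptic Hecke algebra}
Let $\T\subset\prod_{\psi\in\mN_\phi}\Oo$ be the $\Oo$-algebra generated by the tuples $\bt(g)=(\tr\rho_\psi(g))_\psi$ for $g\in G_\Q$. Let $1_\psi\in\T\otimes E$ be the idempotent of $\psi$. Let $\eta_\psi$ generate the congruence ideal $\{\eta\in\Oo:\eta1_\psi\in\T\}$.

\begin{prop}\label{ell}
The algebra $\T$ contains $(a_\psi(n))_\psi$ and $(\alpha_\psi(n))_\psi$ for all $n$, and it is Gorenstein. For $\psi\in\mN_\phi$ one has
\begin{equation}\label{hida}
\langle\psi,\psi\rangle\sim\eta_\psi\Omega^+_\psi\Omega_\psi^-,\qquad\Omega^+_{\psi^\rho}\Omega^-_{\psi^\rho}\sim\Omega^+_\psi\Omega_\psi^- .
\end{equation}
\end{prop}

\begin{proof}
For $q\mid D$ choose $\sigma$ in the inertia group at $q$ with $\chi_K(\sigma)=-1$. Then $(2a_\psi(q))_\psi=\bt(\mathrm{Frob}_q)+\bt(\mathrm{Frob}_q\sigma)$. This is a unit of $\T$, and $\ov{a_\psi(q)}=q^{k-2}/a_\psi(q)$. Suppose that $(a_\psi(\ell))_\psi\notin\T$. By the duality between forms and Hecke operators there is then a non-zero cusp form modulo $\varpi$, of weight $k-1<\ell$, whose expansion is supported on multiples of $\ell$. This is impossible by \cite{Katz}. So $\T$ is a local factor of the full Hecke algebra, and it contains the tuples \eqref{alpha}.

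Since $k-1<\ell$, $\ell\nmid D$ and $\ov\rho_\phi$ is irreducible, multiplicity one holds modulo $\varpi$ \cite[Theorem 2.1]{FJ}. The two signed parts of the localized cohomology of $\Gamma_0(D)$ with coefficients in $\Sym^{k-3}\Oo^2\otimes\chi_K$ are therefore free of rank one over $\T$. They are dual to each other, so $\T$ is Gorenstein. The first relation in \eqref{hida} is then Hida's evaluation of the pairing between primitive eigenclasses \cite{Hi81}. Twisting by $\chi_K$ changes neither $\langle\psi,\psi\rangle$ nor the algebra of traces, which gives the second.
\end{proof}

\subsection{The hermitian Hecke algebra}
\begin{lemma}\label{cheb}
Every coset of $G_H$ in $G_\Q$ contains Frobenius elements at infinitely many primes $p$ with $a_\phi(p)\in\Oo^\times$.
\end{lemma}
\begin{proof}
By \eqref{irr} the image of the coset spans $M_2(\F)$, so the trace is not identically zero on it. Apply the Chebotarev theorem.
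\end{proof}

Using the coset of complex conjugation, fix a prime $p_0\nmid D\ell$ such that $a_\phi(p_0)\in\Oo^\times$ and $\chi(-p_0)=1$ for every genus character $\chi$. Then $p_0$ is inert in $K$, and $-p_0\equiv y\ov y\pmod D$ for some $y\in\OK$. Put
\[
T_0=\begin{bmatrix}1&y/\sqrt{-D}\\-\ov y/\sqrt{-D}&(p_0+y\ov y)/D\end{bmatrix}\in\mathcal S .
\]
We have $D\det T_0=p_0$. Hence $c_{F_\psi}(T_0)=a_\psi(p_0)$ is a unit for every $\psi\in\mN_\phi$.

Let $\mathcal H$ be the $\Oo$-algebra generated by the $T_\fp$ on $M(\Oo)$, and let $\fm$ be the maximal ideal attached to $F_\phi$. Put
\[
\mM=S^{\rm M}(\Oo)_\fm,\qquad\mM'=\pr(S(\Oo)_\fm)\supset\mM .
\]

\begin{prop}\label{herm}
\begin{enumerate}
\item[(i)] The $F_\psi$ with $\psi\in\mN_\phi$ form an orthogonal basis of $\mM\otimes E$, on which $\mathcal H$ acts through a surjection onto $\T$. In particular $\mM'$ is a $\T$-module.
\item[(ii)] $\mM$ is free of rank one over $\T$. A generator has the form $\sum g_\psi F_\psi$ with $g_\psi\sim\eta_\psi^{-1}$.
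\item[(iii)] $M(\Oo)_\fm=S(\Oo)_\fm$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For the moment let $\psi$ range over all of $\mN$ in the definition of $\bt$. Let $A$ be the algebra generated by the tuples of eigenvalues \eqref{eig}. By the Chebotarev theorem it is generated by the elements $(1+\epsilon(g))\bt(g)$ with $g\in G_H$. So $\bt(g)\in A$ if $\epsilon(g)\not\equiv-1$. If $\epsilon(g)\equiv-1$, choose $h\in G_H$ with $\epsilon(h)\not\equiv\pm1$. The identity
\[
\epsilon(h)^{k-2}\bt(g)=\bt(h)\bt(gh)-\bt(gh^2)
\]
again gives $\bt(g)\in A$. Thus $A=\Oo[\bt(G_H)]$.

It follows that $F_\psi$ belongs to $\fm$ exactly when $\ov\rho_\psi$ and $\ov\rho_\phi$ agree on $G_H$. By Schur's lemma this means that $\psi_\chi\in\mN_\phi$ for some genus character $\chi$. So the $F_\psi$ with $\psi\in\mN_\phi$ span $\mM\otimes E$.

By \cite{Ca} there is a representation $G_\Q\to\GL_2(\T)$ with trace $\bt$. Over $\T/\fm\T$ its restriction to $G_H$ has the same trace as $\ov\rho_\phi$, and hence is the constant deformation, again by \cite{Ca}. By Schur's lemma the representation over $\T/\fm\T$ is therefore $\ov\rho_\phi\otimes\delta$, with $\delta$ residually trivial. Comparing determinants gives $\delta^2=1$, so $\delta=1$. Hence $\T/\fm\T=\F$, and $\mathcal H\to\T$ is onto by Nakayama's lemma. The non-zero forms $F_\psi$ thus have distinct systems of eigenvalues, and so they are orthogonal.

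(ii) The integral forms in the span of $\mN_\phi$ make up the module $\Hom_\Oo(\T,\Oo)\cong\T$. By Proposition \ref{ell}, the map $\psi\mapsto F_\psi$ sends this module $\T$-linearly into $\mM$. Modulo $\varpi$ the socle of the source is spanned by $\phi$, and $F_\phi\not\equiv0$. So the map is injective modulo $\varpi$, and hence bijective. Finally, $\eta_\psi1_\psi$ times a generator of $\mM$ generates $\mM\cap EF_\psi=\Oo F_\psi$.

(iii) For primitive $T\ge0$ of rank one, $\sum_nc_F(nT)e(nz)$ is an elliptic form of weight $k$ and level one. These series embed $M/S$ in a sum of spaces of such forms. By \eqref{Tp}, the operator $T_\fp$ acts on them as $T_p+p+p^{k-2}$. If $\fm$ occurred in $M(\Oo)/S(\Oo)$, there would be an eigenform $f$ of level one with
\[
\ov\rho_\phi\oplus\ov\rho_\phi(1)\cong\ov\rho_f^{\rm ss}\oplus\epsilon\oplus\epsilon^{k-2}
\]
on $G_H$, by the Brauer--Nesbitt theorem. This contradicts \eqref{irr}.
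\end{proof}

\section{Twisted $L$-values modulo $\varpi$}\label{s5}

\begin{thm}[He--Yan {\cite[Theorem 1.4]{HY}}]\label{hy}
Let $\Delta\subset\SL_2(\Z)$ have finite index, and let $\ov\Delta$ be its congruence closure. Suppose that $\Delta$ contains $\mat1101$, the commutator subgroup of $\ov\Delta$, and the stabilizer in $\ov\Delta$ of every cusp. Fix a sufficiently large $s$ and an integer $u_0$ prime to $3$. Then for all large $n$, every $\Delta$-orbit in $\ov\Delta\cdot(u_0/3^n)$ contains a cusp $u/3^n$ with $u\equiv u_0\pmod{3^s}$.
\end{thm}

He and Yan deduce from this a non-vanishing theorem in weight two, by a Galois averaging argument of the kind used by Washington and Sinnott. We adapt their deduction to our weight and character. The passage to weight two is in the spirit of \cite{AS}.

\begin{prop}\label{nv}
Let $\psi\in\mN$ with $\ov\rho_\psi$ absolutely irreducible. Let $1\le j\le k-2$, and let $N_0$ be prime to $\ell$. If $n$ is large, then every even Dirichlet character $\omega$ of conductor $3^n$ satisfies
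\[
\pi^{-j}L^{N_0}(\psi,j,\omega)\sim\Omega_\psi^\pm,\qquad\pm=(-1)^{j-1}.
\]
\end{prop}

\begin{proof}
For $p\ne3$ the order of $\omega(p)$ is a power of $3$ which tends to infinity with $n$. So the omitted Euler factors are units for large $n$, and we may take $N_0=1$.

Call $\Phi:\mathbf P^1(\Q)\to\F$ a \emph{$\psi$-symbol} of level $N$, where $D\ell\mid N$, if $\Phi(\infty)=0$ and
\begin{align*}
\Phi(\gamma r)&=\Phi(r)+h(\gamma)&&(\gamma\in\Gamma_1(N)),\\
a_\psi(p)\Phi(r)&=\Phi(pr)+\textstyle\sum_{b\bmod p}\Phi((r+b)/p)&&(p\equiv1\bmod N)
\end{align*}
for some homomorphism $h$. If $\Phi\ne0$, then $\ker h$ is not a congruence subgroup. Indeed, otherwise it contains $\Gamma_1(N')$ for a multiple $N'$ of $N$, and the second relation gives $a_\psi(p)\equiv2$ for all primes $p\equiv1\bmod N'$. Then $\ov\rho_\psi(G_{\Q(\mu_{N'})})$ is a unipotent normal subgroup of the image, hence trivial, and $\ov\rho_\psi$ has abelian image. This contradicts absolute irreducibility. Applying Theorem \ref{hy} to $\Delta=\ker h$, we obtain the following.

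\smallskip\noindent
$(*)$ \emph{Let $\Phi\ne0$ be a $\psi$-symbol and let $s\ge1$. For all large $n$, every class of units modulo $3^s$ contains some $u$ with $\Phi(u/3^n)\ne0$.}
\smallskip

Now take $\Phi(r)=\xi^\pm(\ell r,z^{j-1})\bmod\varpi$. This is an even $\psi$-symbol of level $D\ell^2$, because the matrices which act on $z^{j-1}$ in the two relations are trivial modulo $\ell$. It is non-zero: the functionals $\xi^\pm(r,\cdot)\bmod\varpi$ span a non-zero $\Gamma_0(D)$-submodule of the irreducible module $(\Sym^{k-3}\F^2)^\vee$, so they do not all vanish on $z^{j-1}$. For $r\in\Z[1/3]$ we have $\Phi(r)\equiv\xi^\pm(\ell r,(z-\ell r)^{j-1})$. By Birch's formula,
\[
\Sigma=\sum_{a\bmod3^n}\omega(a)^{-1}\Phi(a/3^n)
\]
is therefore the reduction of a unit multiple of $\pi^{-j}L(\psi,j,\omega)/\Omega^\pm_\psi$. We must show that $\Sigma\ne0$.

Fix $\F$ containing the cube roots of unity, and let $3^s$ exactly divide $\#\F^\times$. For a primitive $3^s$-th root of unity $\zeta$, the function
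\[
\Phi_\zeta(r)=\sum_{b\bmod3^s}\zeta^b\Phi(r+b/3^s)
\]
is a $\psi$-symbol. We claim that some $\Phi_{\zeta_0}$ is non-zero. If not, summing over $\zeta$ gives $3\Phi(r)=\sum_{b\bmod3}\Phi(r+b/3)$, so $\Psi(r)=\Phi(r/3)$ has period one. Let $N_1$ be the part of $D\ell^2$ prime to $3$. Up to constants, $\Psi$ is then invariant under $\mat1101$ and under the elements of $\Gamma_1(N_1)$ which are lower unipotent modulo $3$. These generate $\Gamma_1(N_1)$. If $3\mid D$, it follows that $\Phi$ is invariant up to constants under $\Gamma_1(N_1)\cap\Gamma_0(3)$, whereas this group acts on it through the non-trivial character $\chi_K$. If $3\nmid D$, the relation $\Phi(r)=\Psi(3r)$ forces $h=0$ by Ihara's lemma \cite[Theorem 4.1]{Ri84}. Both cases are impossible, which proves the claim.

Let $n\ge2s$. The degree of $\F(\omega)/\F$ is a power of $3$, and a $3$-power root of unity outside $\F$ has trace zero. So for a unit $u$ the trace of $\omega(u)\Sigma$ is a non-zero multiple of
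\[
\sum_{b\bmod3^s}\omega(1+3^{n-s}b)^{-1}\Phi\Big(\frac u{3^n}+\frac{ub}{3^s}\Big)=\Phi_\zeta\Big(\frac u{3^n}\Big),\qquad\zeta^u=\omega(1+3^{n-s})^{-1}.
\]
For one class of $u$ modulo $3^s$ we have $\zeta=\zeta_0$. By $(*)$, $\Sigma\ne0$ for large $n$.
\end{proof}

\section{Eisenstein series and theta series}\label{s6}

By Lemma \ref{cheb} we can choose in each ideal class of $K$ a split prime $\mathfrak r_i$, of norm $r_i\ne\ell$, such that $a_\phi(r_i)\in\Oo^\times$. Put $N_0=6Dp_0\prod r_i$. Choose one character $\omega$ for which Proposition \ref{nv} holds with $j=k-2$ and $j=k-3$, for all the forms $\psi$ and $\psi^\rho$ with $\psi\in\mN_\phi$. Write
\[
L^{N_0}(\BC(\psi),s,\omega)=L^{N_0}(\psi,s,\omega)L^{N_0}(\psi^\rho,s,\omega).
\]
By \eqref{hida}, for all $\psi\in\mN_\phi$ we have
\begin{equation}\label{unit}
\pi^{10-4k}L^{N_0}(\BC(\psi),k-2,\omega)L^{N_0}(\BC(\psi),k-3,\omega)\sim(\Omega_\psi^+\Omega_\psi^-)^2 .
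\end{equation}
From now on we set $\omega(n)=0$ if $(n,N_0)>1$.

Put $\Lambda_i=\OK\oplus\mathfrak r_i$ and
\[
\Theta_i(Z)=\sum_X\omega([\Lambda_i:X\OK^2])\,e(\tr X^*T_0XZ),
\]
the sum being over $X\in\GL_2(K)$ with $X\OK^2\subset\Lambda_i$. By the transformation law of theta series \cite[\S A5]{Sh00}, there is an integer $N$ with the same prime factors as $N_0$ such that
\[
\Theta_i|_2\gamma=\omega(|\det d_\gamma|^2)\Theta_i\qquad\text{for }\gamma\in\Gamma_0^{\rm h}(N)=\{\gamma\in\Gamma:c_\gamma\equiv0\bmod N\}.
\]
Let $\Gamma_\infty$ be the subgroup defined by $c_\gamma=0$. Since $k-2>4$, the following series converges absolutely:
\[
\mE=\frac{L^N(k-2,\omega^2)L^N(k-3,\omega^2\chi_K)}{\pi^{2k-5}}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma^{\rm h}_0(N)}\omega(|\det d_\gamma|^2)\,1|_{k-2}\gamma .
\]

\begin{lemma}
The form $\Xi_i=\sum_{\gamma\in\Gamma_0^{\rm h}(N)\backslash\Gamma}(\Theta_i\mE)|_k\gamma$ lies in $M(\Oo)$.
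\end{lemma}

\begin{proof}
By \cite[Propositions 18.14 and 19.2]{Sh97}, the expansion of $\mE|_{k-2}J$ is supported on the positive definite $T\in N^{-1}\mathcal S$. The Siegel series of degree two is explicit (cf.\ \cite{Kr}), and the coefficient of $T$ is a unit times
\[
(\det T)^{k-4}\prod_{p\nmid N}\ \sum_{a=0}^{e_p}\ \sum_{b=0}^{v_p-2a}\chi_K(p)^b\omega(p)^{2a+2b}p^{(5-k)a+(4-k)b}.
\]
Here $e_p$ and $v_p$ are the $p$-adic valuations of the content and the determinant of $T$. The $\ell$-adic valuation of a term is $(k-4)(v_\ell-a-b)+a\ge0$, where $a,b$ are its indices at $\ell$. The series $\Theta_i$ is visibly integral. The $q$-expansion principle finishes the proof.
\end{proof}

\begin{prop}\label{lower}
The module $\mM'$ contains an element $\sum_{\psi\in\mN_\phi}x_\psi F_\psi$ with $x_\psi\sim(\eta_\psi L_\psi)^{-1}$ for every $\psi$.
\end{prop}

\begin{proof}
We unfold $\mE$ and use
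\[
\int_{Y>0}e^{-4\pi\tr TY}(\det Y)^{k-4}dY=\pi\Gamma(k-2)\Gamma(k-3)(4\pi)^{4-2k}(\det T)^{2-k}.
\]
Since the coefficients of $F_\psi$ are purely imaginary, this gives
\begin{multline}\label{unf}
\langle\Xi_i,F_\psi\rangle=C\pi^{10-4k}(p_0r_i)^{2-k}L^N(k-2,\omega^2)L^N(k-3,\omega^2\chi_K)\\
\times\sum_{\Lambda'\subset\Lambda_i\text{ free}}\omega([\Lambda_i:\Lambda'])\,c_{F_\psi}(T_0,\Lambda')\,[\Lambda_i:\Lambda']^{2-k}.
\end{multline}
The constant $C$ is independent of $i$ and $\psi$. It is a product of a sign, factorials of integers below $k$, and powers of $2$, $\#\OK^\times$ and $\sqrt D$, so it is a unit. The series converges absolutely, because $c_{F_\psi}(T)\ll(\det T)^{(k-1)/2+\varepsilon}$ and $k\ge8$.

The lattices which contribute are of the form $\Lambda'=\Lambda\cap\Lambda_i$, where $\Lambda\subset\OK^2$ has index $n_\Lambda$ prime to $N$. For a given $\Lambda$ this intersection is free for exactly one $i$. For that $i$ we have
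\[
c_{F_\psi}(T_0,\Lambda')=a_\psi(p_0r_i)c_\psi(\Lambda),\qquad c_\psi(\Lambda)=\sum_dd^{k-1}a_\psi(n_\Lambda/d^2),
\]
where $d$ runs over the divisors of the content of $T_0$ on $\Lambda$. Shimura's form of Andrianov's identity (\cite[Theorem 20.4 and (22.19)]{Sh00}), applied to the adelic lift, whose standard $L$-function is given in \cite[\S18]{Ik} and \cite[Proposition 5.22]{Kl11}, reads
\[
\sum_\Lambda\frac{\omega(n_\Lambda)c_\psi(\Lambda)}{n_\Lambda^{s}}=\frac{L^N(\BC(\psi),s,\omega)\,L^N(\BC(\psi),s-1,\omega)}{L^N(2s-k+2,\omega^2)\,L^N(2s-k+1,\omega^2\chi_K)} .
\]
At $s=k-2$ the denominator cancels the Dirichlet $L$-values in \eqref{unf}.

The tuple $b_i=((p_0r_i)^{2-k}a_\psi(p_0r_i))_\psi$ is a unit of $\T$. By Proposition \ref{herm}, the $\fm$-component $\Xi_{i,\fm}$ is cuspidal, and $\sum_ib_i^{-1}\pr(\Xi_{i,\fm})$ lies in $\mM'$. By \eqref{unit}, the coefficient of $F_\psi$ in this element is a unit times $(\Omega_\psi^+\Omega_\psi^-)^2/\langle F_\psi,F_\psi\rangle$. Now apply \eqref{norm} and \eqref{hida}.
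\end{proof}

\section{Cycles and Galois representations}\label{s7}

In this section we assume that $\ell>2k-3$, and we put $m=k-4$.

\subsection{A Poincar\'e series}
Let $V_\Z$ be the lattice of vectors $x=(a,b,c,d,\lambda)$ with $a,b,c,d\in\Z$ and $\lambda\in\mathfrak d^{-1}=(-D)^{-1/2}\OK$. The quadratic form $Q(x)=ad-bc-|\lambda|^2$ on $V=V_\Z\otimes\Q$ has signature $(2,4)$. We normalize the bilinear form by $(x,x)=2Q(x)$. For $Z=\mat\tau zw{\tau'}\in\HH_2$ define $\tilde Z\in V\otimes\C$ by
\[
(x,\tilde Z)=c\det Z+a\tau+d\tau'+\ov\lambda z+\lambda w+b .
\]
Then $\tilde Z$ is isotropic, and its product with its complex conjugate is $4\det Y$. Through the exceptional isogeny, $U$ acts on $V$ up to sign. The group $\Gamma$ preserves $V_\Z$, and $g\tilde Z=\pm(\det g)^{-1/2}\det(c_gZ+d_g)\widetilde{gZ}$. Following Zagier and Oda we put
\[
P(Z)=\sum_{x\in V_\Z,\ DQ(x)=p_0}(x,\tilde Z)^{-k}.
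\]
This series converges absolutely, since $k>4$.

\begin{lemma}\label{poinc}
The form $P$ lies in $S^{\rm M}$. For $\psi\in\mN_\phi$, the coefficient $b_\psi$ of $F_\psi$ in $P$ is purely imaginary, and $b_\psi\sim\pi^2/\langle\psi,\psi\rangle$.
\end{lemma}

\begin{proof}
The matrix $A=\mat abcd$ has determinant $\nu_\lambda=p_0/D+|\lambda|^2>0$, and
\[
(x,\tilde Z)=(c\tau+d)\Big(\tau'+A\tau+\frac{\ov\lambda z+\lambda w-czw}{c\tau+d}\Big).
\]
Let $B=\{\mat1*01\}\subset\SL_2(\Z)$. Sum over the orbit $BA$ by the Lipschitz formula. Then write $A=\mat{a_1}{b_1}0{d_1}\gamma$ with $\gamma\in B\backslash\SL_2(\Z)$, and sum over $b_1\bmod d_1$. The coefficient of $e(j\tau')$ in $P$ becomes $(2\pi i)^k/\Gamma(k)$ times
\[
\sum_\gamma\Big(\sum_{j'd_1=j}j'^{\,k-1}\sum_{\nu_\lambda\in d_1\Z}e\big(j'(\nu_\lambda\tau/d_1+\ov\lambda z+\lambda w)\big)\Big)\Big|_{k,j}\gamma ,
\]
where $|_{k,j}$ is the Jacobi action. For $j=1$ this is a Jacobi Poincar\'e series. For general $j$ it is the image of that series under the index-raising operator $V_j$. So $P$ is $(2\pi i)^k/\Gamma(k)$ times the lift of this Jacobi cusp form.

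The theta decomposition identifies Jacobi cusp forms of index one with vector-valued cusp forms $f=(f_\lambda)_{\lambda\in\mathfrak d^{-1}/\OK}$ of weight $k-1$. The Maass form with function $\alpha$ corresponds to
\[
f_\lambda=\sum_{n\equiv-D|\lambda|^2\bmod D}\alpha(n)e(n\tau/D).
\]
Thus $S^{\rm M}$ corresponds to the forms with values in the subspace $I$ of vectors whose $\lambda$-coordinate depends only on $|\lambda|^2\bmod\Z$. This is the space of invariants of the orthogonal group of $\mathfrak d^{-1}/\OK$, so it is stable under $\SL_2(\Z)$. Our Poincar\'e series $\mathbf p$ takes values in $I$, and hence $P\in S^{\rm M}$. Let $f_\psi$ correspond to $F_\psi$. There are $2^t$ classes $\lambda$ with $\nu_\lambda\in\Z$, so unfolding gives
\[
\langle\mathbf p,f_\psi\rangle=2^{t+1}\Gamma(k-2)(4\pi p_0/D)^{2-k}\,\ov{a_\psi(p_0)} .
\]
Here $\ov{a_\psi(p_0)}=-a_\psi(p_0)$ is a purely imaginary unit.

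It remains to compare inner products. The representation $I$ is irreducible, since $\mat1101$ has distinct eigenvalues on it and $\mat0{-1}10$ carries the basis vector of $\lambda=0$ to a vector with no zero coordinate. Its dimension is $2^{-t}[\SL_2(\Z):\Gamma_0(D)]$. By Schur orthogonality, the norm of $f_0$ on $\Gamma_0(D)$ is therefore $2^t\langle f,f\rangle$. Up to a root of unity and a power of $\sqrt D$, the Fricke transform of $f_0$ is $\sum_\lambda f_\lambda(D\tau)$. For $f=f_\psi$ this sum is $\sum_\chi\chi(-1)\psi_\chi$ \cite[\S\S15--16]{Ik}. It follows that $f_\psi$ is orthogonal to $f_{\psi'}$ unless $\psi'$ is one of the $\psi_\chi$, and that $\langle f_\psi,f_\psi\rangle\sim\langle\psi,\psi\rangle$. The lemma follows from $b_\psi=(2\pi i)^k\Gamma(k)^{-1}\langle\mathbf p,f_\psi\rangle/\langle f_\psi,f_\psi\rangle$.
\end{proof}

\subsection{An integral cohomology class}
Let $\mathcal V$ be the module of harmonic tensors in $\Sym^m(V_\Z\otimes\Oo)$, with the $\Oo$-valued pairing given by $(x^m,y^m)=(x,y)^m$. Since $m$ is even, $\mathcal V$ is a representation of the adjoint group of $U$. The principal congruence subgroup $\Gamma(3)$ is neat. Its index has no prime factor above $13$, and so is prime to $\ell$. Put $Y_3=\Gamma(3)\backslash\HH_2$.

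We write $H^4(\Oo)$ and $H^4_c(\Oo)$ for the $\Gamma$-invariants in $H^4(Y_3,\mathcal V)$ and $H^4_c(Y_3,\mathcal V)$. Let $\mathsf H$ and $\mathsf H_c$ be their images in $H^4(\Oo)\otimes E$, and put $H^4_!=\mathsf H_c\otimes E$. The cup product of an element of $\mathsf H\cap H^4_!$ with an element of $\mathsf H_c$ lies in $\Oo$.

Let $dZ$ be the holomorphic extension of the real measure $dX$. For $F\in S$ the form $F(Z)\tilde Z^mdZ$ and its conjugate define classes $[F]$ and $[\ov F]$ in $H^4_!\otimes\C$. They satisfy
\begin{equation}\label{cup}
[F]\cup[F']=0,\qquad[F]\cup[\ov{F'}]=u\langle F,F'\rangle
\end{equation}
for a fixed unit $u$. The correspondences $T_\fp$ preserve $\mathsf H$. They act on both $[F_\psi]$ and $[\ov{F_\psi}]$ by the real number $(p+1)a_\psi(p)$.

\begin{prop}\label{cycle}
The class $\pi^{-2}([P]-[\ov P])$ lies in $\mathsf H$.
\end{prop}

\begin{proof}
Fix $x\in V_\Z$ with $DQ(x)=p_0$, and let $\Gamma_x$ be its stabilizer in $\Gamma(3)$. Put $x_1=x/\sqrt{(x,x)}$, noting that $(x,x)$ is a unit. Write $\tilde Z/(x_1,\tilde Z)=x_1+\zeta$ with $\zeta\perp x$. Then
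\[
\zeta=v\sin\theta+iu\cos\theta,\qquad0\le\theta<\pi/2,
\]
where $u,v$ are real orthogonal vectors in $x^\perp$ with $(u,u)=1$ and $(v,v)=-1$. The vector $u$ runs over one sheet $C_x$ of a hyperboloid. Thus $\HH_2$ is a bundle of open hemispheres over the hyperbolic $4$-space $C_x=\{\theta=0\}$. The quotient $\Gamma_x\backslash C_x$ is orientable, has finite volume, and maps properly to $Y_3$. Let $\Sigma$ be the manifold of pairs $(u,v)$.

The closed form $\nu_x=(x,\tilde Z)^{-k}\tilde Z^mdZ$ is a unit times $(x_1+\zeta)^md\zeta$. Here $d\zeta$ is the invariant volume form of the quadric $(\zeta,\zeta)=-1$, normalized by an orthonormal basis of $x^\perp$. So $\nu_x$ is smooth on $\Sigma\times[0,\pi/2]$. Its restriction to $\theta=\pi/2$ is real, since this locus corresponds to hermitian $Z$. Consequently $\varphi=\nu_x-\ov\nu_x$ satisfies
\[
\varphi=d\beta,\qquad\beta=-\int_\theta^{\pi/2}\iota(\partial_\theta)\varphi\;d\theta' .
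\]

We estimate $\beta$ as $\theta\to\pi/2$. Put $\sin\theta=\tanh r$. The invariant metric on $\HH_2$ is
\[
dr^2+\sinh^2r\,|dv'|^2+|du'|^2+\cosh^2r\,(du,v)^2,
\]
where a prime denotes the component orthogonal to $u$ and $v$. So the metrics on the level sets of $r$ increase with $r$, and the level sets have volume $O(e^{4r})$ modulo $\Gamma_x$. For the majorant of $Q$ at the point $(u,v,\theta)$, the vectors $x_1+v$, $u$ and $x_1-v$ have norms $O(e^{-r})$, $O(1)$ and $O(e^r)$. For $\theta'\ge\theta$ we have $\cos\theta'=O(e^{-r})$ and $1-\sin\theta'=O(e^{-2r})$. Hence $x_1+\zeta(\theta')$ has norm $O(e^{-r})$. As $\pi/2-\theta=O(e^{-r})$, we obtain $|\beta|=O(e^{-(m+1)r})$.

Let $\alpha$ be a closed, compactly supported $4$-form on $Y_3$ with values in $\mathcal V\otimes\C$. Apply Stokes' theorem to $\alpha\wedge\beta$ on $(\Gamma_x\backslash\Sigma)\times[0,\theta_0]$, and let $\theta_0\to\pi/2$. The outer boundary term tends to zero, because $m+1>4$. The inner boundary term gives
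\begin{equation}\label{thom}
\int_{\Gamma_x\backslash\HH_2}\alpha\wedge\varphi=\pm\int_{\Gamma_x\backslash C_x}(\alpha,z_x),
\end{equation}
where $z_x$ is the integral of $\varphi$ over one hemisphere.

Complex conjugation exchanges the two halves of the sphere $0\le\theta\le\pi$ and reverses its orientation. So $z_x$ is the integral of $\nu_x$ over the whole $4$-sphere. Using the moments of that sphere, we find that $z_x$ is a unit times
\[
\frac{8\pi^2}3\sum_{j=0}^{m/2}\binom m{2j}\frac{3(-1)^j}{(2j+1)(2j+3)}\,x_1^{m-2j}q_x^j ,
\]
where $q_x\in\Sym^2x^\perp$ is the inverse of the bilinear form. Since $m+3<\ell$, the $\Gamma_x$-invariant vector $\pi^{-2}z_x$ lies in $\mathcal V$.

Now sum \eqref{thom} over the finitely many $\Gamma(3)$-orbits of vectors $x$. This shows that $\pi^{-2}([P]-[\ov P])$ is Poincar\'e dual to the locally finite integral cycle $\sum\pm(\Gamma_x\backslash C_x)\otimes\pi^{-2}z_x$.
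\end{proof}

\subsection{The Galois representation containing a Maass lift}
Put $G=G_{H(\mu_3)}$, and note that $H(\mu_3)$ is unramified at $\ell$.

\begin{lemma}\label{adirr}
The representation $\ad^0\ov\rho_\phi|_G$ is absolutely irreducible.
\end{lemma}

\begin{proof}
By the theorems of Deligne and Fontaine, the ratio of the two characters of tame inertia at $\ell$ in $\ov\rho_\phi$ has order $(\ell\mp1)/\gcd(\ell\mp1,k-2)$. This is at least $3$, as $\ell>2k-3$.

Suppose that $\ov\rho_\phi$ is induced from a quadratic field $K'$. Outside $G_{K'}$ every element has projective order two, so $K'$ is unramified at $\ell$. At a prime dividing $D$ inertia acts by $1\oplus\chi_K$. Hence $KK'/K$ is unramified and $K'\subset H$, contrary to \eqref{irr}.

By Dickson's classification the projective image is therefore $A_4$, $S_4$, $A_5$, $\mathrm{PSL}_2(\F_{\ell^a})$ or $\PGL_2(\F_{\ell^a})$. The image of $G$ is a normal subgroup containing an element of order at least $3$. So it contains $A_4$, $A_5$ or $\mathrm{PSL}_2(\F_{\ell^a})$, each of which acts absolutely irreducibly on $\ad^0$.
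\end{proof}

The space $Y_3$ is a component, defined over $H(\mu_3)$, of a PEL Shimura variety for $\mathrm{GU}(2,2)$. The sheaf $\mathcal V(-m)$ is a direct summand of the $2m$-th tensor power of the first cohomology of the universal abelian scheme. We use this to let $G$ act on $H^4(\Oo)$ and $H^4_c(\Oo)$. Then $H^4_!$ is pure of weight $2k-4$.

Let $\mathrm{Sh}$ be the Shimura variety of level one. Its components form a finite abelian group $C$, and the identity component is $\Gamma\backslash\HH_2$. The Hecke operators and the projections onto components commute with $G$. We use the following three results, in which $\psi\in\mN_\phi$.

\smallskip
(A) \emph{Multiplicities.} The form $F_\psi$ extends to an adelic form of level one which generates an irreducible cuspidal representation $\Pi$ of $U(\mathbf A)$. This representation has Arthur parameter $\BC(\psi)\boxtimes[2]$ and occurs with multiplicity one (\cite{Ik}, \cite[Theorem 1.1 and \S7]{Ta}). The parameter is simple. By Mok's multiplicity formula \cite[Theorem 2.5.2]{Mo}, whose remaining hypotheses are supplied in \cite{AGI,HD}, a representation $\Pi'_\infty\otimes\Pi_{\rm f}$ therefore occurs in the discrete spectrum exactly when $\Pi'_\infty$ lies in the archimedean packet, and then it occurs once. This packet is an Adams--Johnson packet \cite{AMR}. It consists of a holomorphic and an antiholomorphic discrete series, each with one cohomology class in degree $4$, and a third representation with cohomology of dimensions $1,2,1$ in degrees $2,4,6$. Thus the $\Pi_{\rm f}$-eigenspace in the $L^2$-cohomology of $\mathrm{Sh}$ has dimensions $1,4,1$ in degrees $2,4,6$.

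\smallskip
(B) \emph{The congruence relation} (\cite{We,Le}). At almost every split prime $p$, the Frobenius on compactly supported cohomology is annihilated by the Hecke polynomial of the representation $\wedge^2$ of the dual group. Let $p$ split completely in $H(\mu_3)$, so that the centre at $p$ acts trivially. On the eigenvalues of $\Pi\otimes\delta$, for any character $\delta$ of $C$, the roots of this polynomial are
\[
p^{k-2}\cdot\{\alpha_p/\beta_p,\ \beta_p/\alpha_p,\ 1,\ 1,\ p,\ p^{-1}\},
\]
where $\alpha_p,\beta_p$ are the Satake parameters of $\psi$.

\smallskip
(C) \emph{Integral comparison} (\cite[Theorems 4.1, 5.3 and 6.2]{Fa}; see \cite{LS} for the smooth toroidal compactifications and the automorphic sheaves). Since $2m+4\le\ell-2$, the modules $H^4_c(\Oo)$ and $H^4(\Oo)$ are Fontaine--Laffaille at the chosen prime above $\ell$, with weights in $[0,2k-4]$. Their Fontaine--Laffaille modules are the corresponding logarithmic de Rham cohomology groups, and the Hodge spectral sequences degenerate. This is compatible with the map $H^4_c\to H^4$ and, after inverting $\ell$, with Hecke operators. Write $\mathbf D$ for the component of the covariant Fontaine--Laffaille functor at our fixed embedding. The last step of the filtered de Rham complex is the line bundle of weight $k$, placed in degree $4$. So by the $q$-expansion principle we have compatible identifications
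\[
\Fil^{2k-4}\mathbf D(H^4_c(\Oo))=S(\Oo),\qquad\Fil^{2k-4}\mathbf D(H^4(\Oo))=M(\Oo).
\]
The functor $\mathbf D$ is defined and exact on subquotients, and morphisms are strict for the filtration.

\begin{prop}\label{galois}
There are mutually orthogonal $G$-equivariant idempotents $e_\psi$ of $H^4_!$, indexed by $\psi\in\mN_\phi$, with the following properties.
\begin{enumerate}
\item[(i)] The image $W_\psi$ of $e_\psi$ is isomorphic to $\ad^0\rho_\psi(2-k)|_G$.
\item[(ii)] The classes $[F_\psi]$ and $[\ov{F_\psi}]$ lie in $W_\psi\otimes\C$, and their cup products with $\ker e_\psi$ vanish.
\item[(iii)] On $\Fil^{2k-4}\mathbf D(H^4_!)=S(\Oo)\otimes E$ the map $\mathbf D(e_\psi)$ is the orthogonal projection onto $EF_\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{adirr}, $\BC(\psi)$ is not dihedral. So the twists $\Pi_{\rm f}\otimes\delta$ by the characters of $C$ are distinct. Multiplication by the locally constant functions $\delta$ permutes their eigenspaces simply transitively. The sum of these eigenspaces is therefore stable under projection to the identity component, and its image there again has dimensions $1,4,1$. Let $e'$ be the orthogonal projector onto this image. It is a Hecke operator followed by restriction to $\Gamma\backslash\HH_2$, and on $S$ it is the orthogonal projection onto $\C F_\psi$. The projectors belonging to different $\psi$ are orthogonal, by Proposition \ref{herm}(i).

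Interior cohomology is a subquotient of $L^2$-cohomology, so $W'=e'H^4_!$ has dimension at most $4$. The Hecke eigenvalues of $\Pi_{\rm f}$ are real. At split primes this is visible from the Satake parameters, and at the other primes every double coset is its own inverse. Hence $W'\otimes\C$ contains $[\ov{F_\psi}]$ as well as $[F_\psi]$. Cup product with these two classes is proportional to the $L^2$ inner product with their conjugates, so it vanishes on $\ker e'$.

Let $\sigma$ be the semisimplification of $W'(k-2)$. Purity excludes the last two roots in (B). By the Chebotarev theorem, the characteristic polynomial of $\ad^0\rho_\psi(g)$ is then nilpotent on $\sigma(g)$ for every $g\in G$. This is a closed condition, so it holds on the Zariski closure $\mathcal G$ of the image of $\sigma\times\ad^0\rho_\psi$. The second projection maps $\mathcal G$ onto $\PGL_2$, since the image of $\ad^0\rho_\psi|_G$ is infinite and irreducible. The kernel of this projection is normal and unipotent, so it acts trivially on $\sigma$. Thus $\sigma$ is an algebraic representation of $\PGL_2$ of dimension at most $4$. It is non-trivial, because $\Fil^{2k-4}\mathbf D(W')\ne0$. So $\sigma$ is $\ad^0\rho_\psi$ or $\ad^0\rho_\psi\oplus\mathbf 1$.

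In the first case take $e_\psi=e'$. In the second case, $W'$ is the whole degree-four part of $e'IH^*$. Here $IH^*$ is the intersection cohomology of the minimal compactification, which equals $L^2$-cohomology by the theorem of Looijenga and Saper--Stern. The hard Lefschetz theorem splits $W'$, $G$-equivariantly and orthogonally for the cup product, into its three-dimensional primitive part and a line coming from degree two. The classes $[F_\psi]$ and $[\ov{F_\psi}]$ are primitive, since they are represented by rapidly decreasing forms of types $(4,0)$ and $(0,4)$. Let $e_\psi$ be $e'$ followed by projection to the primitive part. The discarded line is $E(2-k)$, which contributes nothing to $\Fil^{2k-4}$. So (i)--(iii) hold.
\end{proof}

\section{Congruence}\label{s8}

We now state the main theorem with all of its assumptions.

\begin{thm}\label{main}
Let $K$ be an imaginary quadratic field with discriminant $-D$ and Hilbert class field $H$. Let $k\ge8$ be even, and let $\ell>k$ be a prime not dividing $D$. Let $\phi\in S_{k-1}(D,\chi_K)$ be a newform such that $\ov\rho_\phi|_{G_H}$ is absolutely irreducible, and let $E/\Q_\ell$ be sufficiently large. Let $n(\phi)$ be the largest $n\ge0$ for which there exists $f\in S(\Oo)$, orthogonal to the Maass space, with $f\equiv F_\phi\pmod{\varpi^n}$. Then
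\[
n(\phi)\ge\val_\varpi L^{\rm int}(\Sym^2\phi,k),
\]
and equality holds if $\ell>2k-3$.
\end{thm}

\begin{proof}
A congruence as in the statement amounts to a form $F'\in S(\Oo)$ with $\pr(F')=\varpi^{-n}F_\phi$, namely $F'=\varpi^{-n}(F_\phi-f)$. We may replace $F'$ by its $\fm$-component. Hence
\begin{equation}\label{depth}
\mM'\cap EF_\phi=\varpi^{-n(\phi)}\Oo F_\phi .
\end{equation}
Apply $\eta_\phi1_\phi\in\T$ to the element of Proposition \ref{lower}. This gives $L_\phi^{-1}F_\phi\in\mM'$, which is the lower bound.

Now let $\ell>2k-3$ and $n=n(\phi)$. Put $\mathbf e=\sum_{\psi\in\mN_\phi}e_\psi$, and consider the two $G$-stable lattices
\[
A=W_\phi\cap\mathsf H,\qquad B=W_\phi\cap\mathbf e\,\mathsf H_c
\]
in $W_\phi$. By Lemma \ref{adirr} and Proposition \ref{galois}(i), the reduction of $W_\phi$ is irreducible. So $A=\varpi^sB$ for some integer $s$. We find $s$ by applying $\Fil^{2k-4}\mathbf D$. By (C) and Proposition \ref{galois}(iii), this functor takes $\mathsf H$ to $M(\Oo)$ and $\mathbf e\,\mathsf H_c$ to $\mM'$. The lattices $A$ and $B$ are saturated in $\mathsf H$ and $\mathbf e\,\mathsf H_c$ respectively, and $F_\phi\not\equiv0\pmod\varpi$. Hence
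\begin{align*}
\Fil^{2k-4}\mathbf D(A)&=M(\Oo)\cap EF_\phi=\Oo F_\phi,\\
\Fil^{2k-4}\mathbf D(B)&=\mM'\cap EF_\phi=\varpi^{-n}\Oo F_\phi .
\end{align*}
Therefore $A=\varpi^nB$.

Localize the class of Proposition \ref{cycle} at the maximal ideal generated by $\varpi$ and the operators $T_\fp-(p+1)a_\phi(p)$. By Lemma \ref{poinc} we obtain a class
\[
c=\sum_{\psi\in\mN_\phi}c_\psi\in\mathsf H,\qquad c_\psi=\frac{u_\psi}{\langle\psi,\psi\rangle}\big([F_\psi]+[\ov{F_\psi}]\big),\quad u_\psi\sim1 .
\]
By Proposition \ref{herm}(i), $\eta_\phi1_\phi$ is induced by a polynomial over $\Oo$ in the $T_\fp$. So $\eta_\phi c_\phi\in A=\varpi^nB$. Choose $y\in\mathsf H_c$ with $\mathbf ey=\varpi^{-n}\eta_\phi c_\phi$. Proposition \ref{galois}(ii), together with \eqref{cup}, \eqref{norm} and \eqref{hida}, gives
\[
c\cup y=c\cup\mathbf ey=\varpi^{-n}\eta_\phi\,c_\phi\cup c_\phi\sim\varpi^{-n}\eta_\phi\frac{\langle F_\phi,F_\phi\rangle}{\langle\phi,\phi\rangle^2}\sim\varpi^{-n}L_\phi .
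\]
The left-hand side lies in $\Oo$. Hence $n\le\val_\varpi L_\phi$.
\end{proof}

\begin{cor}\label{module}
Keep the assumptions of Theorem \ref{main}, and let $\ell>2k-3$. There is an element $\mathbf L\in\T$ whose $\psi$-component is a unit times $L^{\rm int}(\Sym^2\psi,k)$ for every $\psi\in\mN_\phi$, such that
\[
\mM'/\mM\cong\T/\mathbf L\T .
\]
In particular these $L$-values are integral. Moreover,
\[
\{\langle F,F_\phi\rangle:F\in S(\Oo)\}=(\Omega_\phi^+\Omega_\phi^-)^2\,\Oo .
\]
\end{cor}

\begin{proof}
By Proposition \ref{herm}(ii), the element of Proposition \ref{lower} is $\mathbf L^{-1}$ times a generator of $\mM$, for some $\mathbf L\in\T\otimes E$ with the stated components. So $\mM\subset\mathbf L\mM'$. Also $\mathbf L\mM'\subset\mM\otimes E$, by Proposition \ref{galois}(iii).

Since $\T$ is Gorenstein, the socle of $(\mM\otimes E)/\mM$ is one-dimensional, and it is spanned by $\varpi^{-1}F_\phi$. If $\mathbf L\mM'\ne\mM$, it follows that $\varpi^{-1}L_\phi^{-1}F_\phi\in\mM'$. This contradicts the theorem, by \eqref{depth}. So $\mM'=\mathbf L^{-1}\mM$, and $\mathbf L\in\T$ because $\mM\subset\mM'$.

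The coefficients of $F_\phi$ in the elements of $\mM'$ now form the module $(\eta_\phi L_\phi)^{-1}\Oo$. Multiplying by $\langle F_\phi,F_\phi\rangle$ gives the last assertion.
\end{proof}

\begin{rem}\label{adelic}
Let $D$ be prime and let $\#\OK^\times$ divide $k$, as in \cite{Kl11}. The class number is then odd, so \eqref{irr} is equivalent to the absolute irreducibility of $\ov\rho_\phi|_{G_K}$. For every class group character $\chi$, restriction to the identity component identifies the adelic space $\mathcal S^\chi_{k,-k/2}$ of \cite{Kl11} with $S$. This identification respects integrality, orthogonality and the Maass spaces, and it takes $f_{\phi,\chi}$ to a unit multiple of $F_\phi$ \cite[\S5]{Kl11}. The restriction $k\ge8$ is also present in \cite[Theorem 8.10]{Kl11}, through the infinity type of the auxiliary character. Thus the inequality of Theorem \ref{main} gives the conclusion of \cite[Corollary 8.14]{Kl11} without its hypothesis on characters, without ordinarity, and without the conditions on the class number and the auxiliary level.
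\end{rem}

\section{The Bloch--Kato conjecture}\label{s9}

We keep the setting of Remark \ref{adelic}. Let $\Oo/\varpi^r$ be the quotient of the Hecke algebra of the non-Maass forms by the Maass ideal of $F_\phi$ \cite[Definition 8.18]{Kl11}. Under additional hypotheses, which include the irreducibility of the Galois representations of the congruent non-Maass eigenforms, \cite[Theorem 9.5]{Kl11} bounds the order of a Selmer group from below by $\#(\Oo/\varpi^r)$.

\begin{cor}
Under the assumptions of Theorem \ref{main} one has $r\ge\val_\varpi L^{\rm int}(\Sym^2\phi,k)$. Consequently, whenever \cite[Theorem 9.5]{Kl11} applies,
\[
\operatorname{length}_\Oo H^1_f\big(K,\ad^0\rho_\phi(-1)\otimes E/\Oo\big)\ge\val_\varpi L^{\rm int}(\Sym^2\phi,k).
\]
\end{cor}

\begin{proof}
We argue as in \cite[Corollary 8.19]{Kl11}, and we may assume that $n(\phi)>0$. Some integral Hecke operator kills $F_\phi$ and acts as $\varpi^r$ on the orthogonal complement of the Maass space. Applying it to the congruence $f\equiv F_\phi$ gives $\varpi^rf\equiv0\pmod{\varpi^{n(\phi)}}$. Since $f\not\equiv0\pmod\varpi$, we get $r\ge n(\phi)$.
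\end{proof}

\end{document}
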